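\documentclass[a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ang}{\mathcal{A}}
\newcommand{\pdim}{\dim_{\mathrm P}}
\newcommand{\Dreg}{D_{\mathrm{reg}}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\su}{\subset}

\title{Which dimension forces a positive measure of angles?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that the angles formed by the points of a compact set $A\su\R^n$
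make up a Lebesgue null set. How large can the dimension of $A$ be?
The answer was known to lie between $n/6$ and $n/2$.

We show that for sets of equal Hausdorff and packing dimension the answer is
$n/3+o(n)$. If $n$ is large in terms of $\eps$, then every such set of dimension
greater than $(1/3+\eps)n$ determines a set of angles of positive measure.
The constant $1/3$ cannot be lowered, even for Ahlfors regular sets.
\end{abstract}

\maketitle

\section{Introduction}

A recurring theme of geometric measure theory is that a set of large dimension
has to contain many different configurations. The best known instance is
Falconer's conjecture \cite{falconer}, according to which a compact subset of
$\R^n$ of Hausdorff dimension greater than $n/2$ determines a set of distances
of positive measure. A proof was recently released by OpenAI \cite{openai}.

Harangi, Keleti, Kiss, Maga, M\'ath\'e, Mattila and Strenner \cite{seven}
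investigated the dimension needed to force one prescribed angle. They also
recorded the following companion problem, which M\'ath\'e singled out again
in \cite{mathe}.

\begin{question}\label{question}
Above which Hausdorff dimension do the angles of every compact subset of $\R^n$
fill a set of positive Lebesgue measure?
\end{question}

We write $\dim$ for Hausdorff dimension and $\pdim$ for packing dimension.

\begin{defin}
The \emph{angle set} $\Ang(A)$ of $A\su\R^n$ consists of the angles between
$y-x$ and $z-x$, where $x,y,z$ run over the triples of distinct points of $A$.
We call $A$ \emph{regular} if $\dim A=\pdim A$.
\end{defin}

For example, Ahlfors regular sets and self-similar sets are regular.
The same class has played a prominent role in the distance problem,
see \cite{sw}.

\begin{defin}
For $n\ge2$ let
\begin{align*}
D(n)&=\sup\{\dim A: A\su\R^n \text{ is compact, } \Ang(A)\text{ is null}\},\\
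\Dreg(n)&=\sup\{\dim A: A\su\R^n \text{ is compact and regular, }
\Ang(A)\text{ is null}\}.
\end{align*}
\end{defin}

Iosevich, Mourgoglou and Palsson \cite{imp} proved that $D(n)\le(n+1)/2$, and
Iosevich and Palsson \cite{ip} lowered this to $n/2$. Using lattices, M\'ath\'e
\cite{mathe} showed that $D(n)\ge n/6$. The value $n/2$ is critical for
distances, and for even $n$ it is also critical for containing a right angle
\cite{seven,mathe}. Our main result (Theorem~\ref{thm:main}) is that for regular
sets a much smaller dimension is enough in Question~\ref{question}. Together with
a short construction (Theorem~\ref{thm:example}) it gives
\[
\lim_{n\to\infty}\frac{\Dreg(n)}{n}=\frac13 .
\]
The resulting bounds are collected in Table~\ref{table}.

\begin{table}[h]
\caption{Largest dimension of a set with a null angle set}
\label{table}
\centering
\begin{tabular}{l|l|l}
 & lower bound & upper bound\\ \hline
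$D(n)$ & $\lfloor n/3\rfloor-3$ (Theorem~\ref{thm:example}) & $n/2$ \cite{ip}\\
$\Dreg(n)$ & $\lfloor n/3\rfloor-3$ (Theorem~\ref{thm:example})
 & $n/3+o(n)$ (Theorem~\ref{thm:main})
\end{tabular}
\end{table}

Theorem~\ref{thm:main} allows the two dimensions to differ by a small multiple
of $n$, but we have not been able to remove this assumption. We also obtain no
explicit rate for the term $o(n)$.

The number $1/3$ comes from three mutually orthogonal subspaces. The main task is
to show that arithmetic structure cannot do better. If the angle set is null,
then the Fourier transform of the distribution of the squared side lengths of a
random triangle is large at many frequencies (Section~\ref{sec:positive}). Each
such frequency makes three pieces of the set orthogonal in an arithmetic sense,
which we express by approximate groups (Section~\ref{sec:groups}). The
frequencies belonging to two of the sides are so numerous that, in a suitable
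range of scales, together they generate almost all scalars. This produces a
genuine linear subspace, and counting dimensions in this subspace and in its
orthogonal complement gives the bound (Section~\ref{sec:count}).

\begin{notation}
We denote open balls by $B(x,r)$, and put $B(r)=B(0,r)$. Lebesgue measure is
$|\cdot|$, and $N(S,r)$ is the largest size of an $r$-separated subset of $S$.
For a real number $t$, the set $tS$ is always the dilate of $S$. The orthogonal
projection to a subspace $V$ is $\pi_V$. We write $e(t)=e^{2\pi it}$ and
$\widehat\mu(w)=\int e(-w\cdot x)\,d\mu(x)$. The symbol $C_n$ stands for constants
that depend only on $n$.
\end{notation}

We rely on three known theorems. The first is the Balog--Szemer\'edi--Gowers
theorem for Haar measure, see Tao \cite[Section 5]{tao}. It is important for us
that the constant does not depend on $n$.

\begin{thm}\label{thm:bsg}
There is an absolute constant $C_0$ with the following property. Let $K\ge2$ and
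let $\Sigma\su\R^n$ be a non-empty bounded open set with
$\|1_\Sigma*1_{-\Sigma}\|_2^2\ge|\Sigma|^3/K$. Then there are $w_0\in\R^n$ and a
bounded open symmetric set $P\ni0$ such that $P+P$ is covered by $K^{C_0}$
translates of $P$, $|P|\le K^{C_0}|\Sigma|$ and
$|\Sigma\cap(w_0+P)|\ge K^{-C_0}|\Sigma|$.
\end{thm}

The second is the endpoint multilinear Kakeya inequality of Guth \cite{guth} and
Bourgain and Guth \cite{bg}, in the continuous form given by Carbery and
Valdimarsson \cite[Theorem 1 and footnote 1]{cv}.

\begin{thm}\label{thm:kakeya}
If $g(\omega,y)\ge0$ is a Borel function of $\omega\in S^{n-1}$ and
$y\in\omega^\perp$, then
\begin{multline*}
\int_{\R^n}\Big(\int|\det(\omega_1,\dots,\omega_n)|
\prod_{i=1}^n g(\omega_i,\pi_{\omega_i^\perp}x)\,d\omega_1\cdots d\omega_n
\Big)^{\frac1{n-1}}dx\\
\le C_n\Big(\iint g(\omega,y)\,dy\,d\omega\Big)^{\frac n{n-1}}.
\end{multline*}
\end{thm}

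The third is a sum-product estimate of Orponen and Shmerkin
\cite[Proposition 3.7 and Remark 3.11]{os}, which rests on the radial projection
theorem of \cite{osw}. Its version for measures is written out in
\cite[Section 3]{oss}. The special case below follows from that version by
smoothing the measures at scale $\de$.

\begin{thm}\label{thm:os}
Let $\eta,\eta',\ka\in(0,1)$ and $\eta+\eta'\ge1$. There is $\eps_0>0$ such that
the following holds for all small $\de$. Let $\lambda,\lambda'$ be probability
measures on finite sets $S,S'\su[0,1]$. Suppose that
$\lambda(J)\le\de^{-\eps_0}|J|^{\eta}$ and
$\lambda'(J)\le\de^{-\eps_0}|J|^{\eta'}$ for all intervals $J$ with $|J|\ge\de$.
Then
\[
N\big((b_1-b_2)S+(a_1-a_2)S',\de\big)\ge\de^{\ka-1}
\]
for a set of quadruples $(a_1,a_2,b_1,b_2)$ of
$\lambda\times\lambda\times\lambda'\times\lambda'$ measure at least $1/2$.
\end{thm}

\section{Finding a positive measure of angles}\label{sec:positive}

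Our main result is the following.

\begin{thm}\label{thm:main}
For every $\eps>0$ there are $c>0$ and $n_0$ such that if $n\ge n_0$ and
$A\su\R^n$ is an analytic set with
\[
\dim A>(1/3+\eps)n\qquad\text{and}\qquad \pdim A<\dim A+cn,
\]
then $\Ang(A)$ has positive Lebesgue measure.
\end{thm}

In this section we deduce it from an estimate for oscillatory integrals.
For probability measures $\mu_1,\mu_2,\mu_3$ on $\R^n$ and
$\xi=(\xi_{12},\xi_{13},\xi_{23})\in\R^3$ let
\[
I_\mu(\xi)=\iiint e\Big(\frac12\sum_{i<j}\xi_{ij}|x_i-x_j|^2\Big)
\,d\mu_1(x_1)\,d\mu_2(x_2)\,d\mu_3(x_3).
\]
Let $\Omega(C,R)$ be the set of those $\xi$ for which
$R/C\le|\xi_{ij}|\le R$ holds for all three coordinates.

\begin{thm}\label{thm:fourier}
For every $\eps>0$ there are $c>0$ and $n_0$ with the following property.
Let $n\ge n_0$, $s\ge(1/3+\eps)n$ and $C\ge1$. Let $\mu_1,\mu_2,\mu_3$ be
probability measures supported in $B(1)\su\R^n$ such that
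\begin{equation}\label{eq:regular}
\mu_i(B(x,r))\le Cr^s\quad\text{and}\quad N(\spt\mu_i,r)\le Cr^{-s-cn}
\qquad(x\in\R^n,\ 0<r\le1).
\end{equation}
Then for all sufficiently large $R$,
\begin{equation}\label{eq:fourier}
\int_{\Omega(C,R)}|I_\mu(\xi)|\,d\xi\le R^{3/2-c}.
\end{equation}
\end{thm}

This will be proved in Sections~\ref{sec:groups} and~\ref{sec:count}.
The next lemma explains the exponent $3/2$. For $p=(p_{12},p_{13},p_{23})$
with $p_{12},p_{13}>0$ put
\[
\Theta(p)=\frac{p_{12}+p_{13}-p_{23}}{2\sqrt{p_{12}p_{13}}}.
\]
If $p_{ij}=|x_i-x_j|^2/2$, then $\Theta(p)$ is the cosine of the angle at $x_1$.

\begin{lemma}\label{lem:kernel}
Let $\nu$ be a probability measure with compact support in
$\{p:p_{12},p_{13}>0,\ \Theta(p)<0\}$, and let $c>0$. Suppose that for every $C$
we have $\int_{\Omega(C,R)}|\widehat\nu|\le R^{3/2-c}$ for all large $R$.
Then the image $\rho$ of $\nu$ under $\Theta$ is absolutely continuous.
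\end{lemma}

\begin{proof}
We use the coordinates $(u,w,\Theta)$ given by
\[
p_{12}=uw,\qquad p_{13}=u/w,\qquad p_{23}=u(w+1/w-2\Theta),
\]
so that $dp=4u^2w^{-1}\,du\,dw\,d\Theta$. Choose a smooth function $\chi$,
supported in a compact interval $W\su(0,\infty)$, with $\chi(u)\chi(w)=1$ on
$\spt\nu$. Choose a compact interval $J\su(-\infty,0)$ whose interior contains
$\spt\rho$. The implied constants below may depend on these choices.

Take a Littlewood--Paley decomposition $\rho=\rho_0+\sum_L\rho*\psi_L$. Here
$\rho_0$ is smooth, $L$ runs over the powers of two, $\psi_L(t)=L\psi(Lt)$, and
$\widehat\psi$ is smooth and supported in $\{1/2\le|t|\le2\}$. It is enough to
show that $\sum_L\|\rho*\psi_L\|_{L^1(J)}<\infty$. For $\tau\in J$ we have
\begin{equation}\label{eq:lp}
\rho*\psi_L(\tau)=\int\widehat{h_\tau}(\xi)\,\widehat\nu(-\xi)\,d\xi,
\quad\text{where}\quad h_\tau(p)=\chi(u)\chi(w)\psi_L(\tau-\Theta).
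\end{equation}
Put $a=\xi_{12}+\xi_{23}$ and $b=\xi_{13}+\xi_{23}$. Integrating first in $\Theta$
and then in $u$ we get $\widehat{h_\tau}(\xi)=\int\Psi(\phi(w))g(w)\,dw$, where
$g(w)=\chi(w)/w$ and
\[
\phi(w)=aw+\frac bw-2\xi_{23}\tau,\qquad
\Psi(y)=\int4u^2\chi(u)\,\widehat\psi\Big(\frac{2u\xi_{23}}L\Big)e(-uy)\,du .
\]
The function $\Psi$ vanishes unless $|\xi_{23}|\asymp L$, which we now assume.
Since $u$ stays away from zero, $\Psi$ has primitives $\Psi_1,\Psi_2,\dots$ of
all orders which, like $\Psi$, are Schwartz functions uniformly in $\xi$ and $L$.

Fix a small $\eta>0$. Call $\xi$ \emph{critical} if
$|\phi(w)|+|\phi'(w)|<\eta|\xi|$ for some $w\in W$ and $\tau\in J$.
If $\xi$ is not critical, then split the integral by a smooth function of
$\phi/|\xi|$. Where $|\phi|\ge\eta|\xi|/4$ use the decay of $\Psi$, and where
$|\phi'|\ge\eta|\xi|/2$ integrate by parts four times. This gives
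$\widehat{h_\tau}(\xi)=O(|\xi|^{-4})$, so these $\xi$ contribute $O(1/L)$ to
\eqref{eq:lp}.

If $\xi$ is critical, then for some $w\in W$ and $\tau\in J$,
\[
a=\xi_{23}\tau/w+O(\eta|\xi|),\qquad b=\xi_{23}\tau w+O(\eta|\xi|).
\]
As $\tau$ is negative and bounded away from zero, for small $\eta$ this implies
that $|\xi_{12}|$, $|\xi_{13}|$ and $|b|$ are all comparable to $L$. Thus
$\xi\in\Omega(C^2,CL)$ for a constant $C$, and $|\phi''|\asymp L$ on $W$.
The function $\phi'$ is monotone and does not depend on $\tau$. The interval
$W_0=\{w\in W:|\phi'(w)|\le L^{1/2}\}$ has length $O(L^{-1/2})$. On the at most
two intervals of $W\setminus W_0$ we write
\[
\int\Psi(\phi)g=\big[\Psi_1(\phi)g/\phi'\big]-\int\Psi_1(\phi)(g/\phi')' ,
\]
and note that the supremum and the total variation of $g/\phi'$ are
$O(L^{-1/2})$ there. For each fixed $w$, the integral of
$|\Psi(\phi)|+|\Psi_1(\phi)|$ with respect to $\tau$ is $O(1/L)$. Hence
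$\int_J|\widehat{h_\tau}(\xi)|\,d\tau=O(L^{-3/2})$, and so
$\|\rho*\psi_L\|_{L^1(J)}=O(L^{-c}+L^{-1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $c$ and $n_0$ from Theorem~\ref{thm:fourier}, and choose $s$ with
$(1/3+\eps)n\le s<\dim A$ and $\pdim A<s+cn$. The set $A$ is covered by countably
many compact sets of upper Minkowski dimension less than $s+cn$. One of them
meets $A$ in a set of dimension greater than $s$. By Frostman's lemma, after a
similarity, there is a probability measure $\mu$ with compact support in
$A\cap B(1)$ that satisfies \eqref{eq:regular} for some $C$.

The support of $\mu$ is infinite, so it contains points $z_1,z_2,z_3$ whose angle
at $z_1$ is greater than $90^\circ$ (see \cite[Section 4]{seven}). Let $\mu_i$ be
the normalized restriction of $\mu$ to a small ball around $z_i$. These measures
satisfy \eqref{eq:regular} for every large $C$. Let $\nu$ be the distribution of
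$(|x_i-x_j|^2/2)_{i<j}$ under $\mu_1\times\mu_2\times\mu_3$. Then
$|\widehat\nu|=|I_\mu|$, so Theorem~\ref{thm:fourier} and Lemma~\ref{lem:kernel}
show that $\cos\Ang(A)$ carries an absolutely continuous probability measure.
\end{proof}

\section{An Ahlfors regular construction}\label{sec:example}

We now check that $1/3$ cannot be replaced by a smaller number. The construction
uses spheres in orthogonal subspaces, as does Lenz's example for repeated
distances (see \cite{erdos}). Their positions change from one range of scales to
the next, in the manner of a Venetian blind.

\begin{thm}\label{thm:example}
Let $n\ge12$ and $s<\lfloor n/3\rfloor-3$. There is an Ahlfors regular compact set
$K\su\R^n$ with $\dim K>s$ and $\dim\Ang(K)=0$.
\end{thm}

\begin{proof}
Let $k=\lfloor n/3\rfloor-3$ and let $V_1,V_2,V_3$ be mutually orthogonal
subspaces of dimension $k+3$. Fix a large integer $q\ge20$ and put $r_i=q^{-i}$
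and $N=\lfloor c_kq^k\rfloor$. Here $c_k>0$ is so small that on any
$k$-dimensional sphere of radius at least $r_i$, and in any $k$-plane, one can
find $N$ points that are $r_{i+1}$-separated and lie within $r_i/20$ of a
prescribed point of the sphere or plane.

We start from a single point. Each point of generation $i$ will have $N$ children
that are $r_{i+1}$-separated and lie within $r_i/5$ of it. Then generation $i$ is
$r_i$-separated, and all descendants of one of its points stay within $r_i/4$ of
that point. So the limit set $K$ is Ahlfors regular of dimension
$\log N/\log q$, which exceeds $s$ if $q$ is large.

The children are chosen in rounds, each lasting finitely many generations.
A round treats a number $\eps>0$ and an ordered triple of distinct points
$p_1,p_2,p_3$ from one earlier generation. Let $K_l$ be the part of $K$ that
descends from $p_l$. The round will ensure that the cosines of the angles at
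$x_1$ of the triples $(x_1,x_2,x_3)\in K_1\times K_2\times K_3$ are covered by
intervals $J$ with $\sum|J|^\eps<\eps$. If every triple is treated with
arbitrarily small $\eps$, then $\dim\Ang(K)=0$ follows, since $\arccos$ is
H\"older continuous.

At the start of the round the current descendants of $p_l$ lie in finitely many
translates of $V_l$. Throughout the round we keep the children of each such point
in the same translate. We go through the triples of translates
$(a_l+V_l)_{l=1}^3$ one after the other. For $x_l=a_l+u_l$ with $u_l\in V_l$, and
$l\ne m$, we have
\begin{equation}\label{eq:lenz}
|x_l-x_m|^2=|a_l-a_m|^2+|u_l|^2+|u_m|^2+2(a_l-a_m)\cdot(u_l-u_m).
\end{equation}
Let $L_l\su V_l$ be a subspace of dimension $k+1$ orthogonal to $a_1-a_2$ and
$a_1-a_3$. For $x\in a_l+V_l$ put $\varrho(x)=|\pi_{L_l}(x-a_l)|$.

Let $x\in a_l+V_l$ be a descendant of $p_l$ in the current generation $i$. Choose
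a unit vector $v\in L_l$ with $\pi_{L_l}(x-a_l)=\varrho(x)v$, and place the
children of $x$ in $x+L_l$ within $r_i/20$ of $x+r_iv/10$. Each child $y$ has
$\varrho(y)\ge r_{i+1}$. Up to a generation $i'$, to be chosen, keep the
descendants of $y$ on the sphere $\{y'\in y+L_l:\varrho(y')=\varrho(y)\}$.
The children of all other points are chosen in any way that obeys the earlier
rules.

By \eqref{eq:lenz}, moving the vertices of a triangle along these spheres does
not change its side lengths. So in generation $i'$ the cosines belonging to our
three translates lie in a finite set that does not depend on $i'$. The cosines of
the corresponding triples of $K$ are within $O(r_{i'})$ of this set, where the
constant depends only on $p_1,p_2,p_3$. For large $i'$ their contribution to
$\sum|J|^\eps$ is as small as we wish. We then pass to the next triple of
translates.
\end{proof}

\section{Finding approximate groups}\label{sec:groups}

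In the rest of the paper we suppose that Theorem~\ref{thm:fourier} is false for
some $\eps$. Then for infinitely many $n$ there are $c=c_n\to0$, $s$, $C$ and
$\mu_1,\mu_2,\mu_3$ as in the theorem for which \eqref{eq:fourier} fails for
arbitrarily large $R$. For each of these $n$ we pick such an $R=R_n$. We take it
so large that $R_n\to\infty$, and that $C$ and the finitely many constants $C_n$
occurring below are $R^{o(1)}$.

From now on all sets, measures and numbers may depend on $n$. A number that does
not is called \emph{fixed}. Limits, inequalities and the symbol $o(\cdot)$ are
understood along a non-principal ultrafilter on our set of values of $n$. Thus
every bounded sequence has a limit, and
\[
\sigma=\lim s/n>1/3 .
\]
We shall reach a contradiction by showing that $\sigma\le1/3$.

\begin{defin}
We write $S\prec T$ if $S$ can be covered by $R^{o(n)}$ translates of $T$.
If the sets depend on a further parameter, then the bound is meant to be uniform
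in it. A bounded open symmetric set $T\su\R^n$ containing $0$ is an
\emph{approximate group} if $T+T\prec T$ and $B(R^{-b})\prec T\prec B(R^b)$ for
some fixed $b$. We put $T\wedge T'=(T+T)\cap(T'+T')$. For measurable $S$ and
finite $Y$ let
\[
d(S)=\lim\frac{\log|S|}{n\log R},\qquad d^\#(Y)=\lim\frac{\log\#Y}{n\log R}.
\]
\end{defin}

The relation $\prec$ is transitive and respects sums, and $S\prec T$ implies
$d(S)\le d(T)$. Open symmetric convex sets lying between $B(R^{-b})$ and $B(R^b)$
are approximate groups. We shall often use Ruzsa's covering argument: for
non-empty bounded open sets $U$ and $S$,
\begin{equation}\label{eq:ruzsa}
U\text{ is covered by at most }|U+S|/|S|\text{ translates of }S-S .
\end{equation}
To see this, take a maximal disjoint family of sets $u+S$ with $u\in U$.

Approximate groups obey the dimension formula of linear algebra.

\begin{lemma}\label{lem:basic}
If $T$ and $T'$ are approximate groups, then so are $T+T'$ and $T\wedge T'$.
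We have $S\prec T\wedge T'$ if and only if $S\prec T$ and $S\prec T'$. Moreover,
\begin{equation}\label{eq:modular}
d(T+T')+d(T\wedge T')=d(T)+d(T').
\end{equation}
\end{lemma}

\begin{proof}
Each set $(x+T)\cap(x'+T')$ lies in a translate of $T\wedge T'$. This gives the
statement about $\prec$, and the first statement follows. We also get
$1_T*1_{T'}\le|T\wedge T'|$, so $|T||T'|\le|T+T'||T\wedge T'|$. On the other
hand, $1_{T+T+T}*1_{T'+T'+T'}\ge|T\wedge T'|$ on $T+T'$, and integrating this gives
the opposite inequality in \eqref{eq:modular}.
\end{proof}

The next proposition attaches to a large piece $A$ of any measure an approximate
group $P$ that behaves like the annihilator of $A$. Comparing large spectra at
successive thresholds is a device of additive combinatorics. It is combined with
the Balog--Szemer\'edi--Gowers theorem in the work of Ben-Sasson and Zewi on
approximate duality \cite{bz}. A related result about sumsets of spectra in
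finite groups is due to Hosseini and Lovett \cite{hl}.

For a subspace $V$ let $V_\de=(V\cap B(1))+B(\de)$.

\begin{prop}\label{prop:dual}
Let $\mu$ be a probability measure on $B(1)$. There are a Borel set $A$ with
$\mu(A)\ge R^{-o(n)}$ and an approximate group $P$ with $B(1)\prec P$ such that
the following hold, where $\nu=\mu|_A/\mu(A)$.
\begin{enumerate}[(i)]
\item For every Borel function $f$ with $|f|\le1$,
\[
\{\gamma\in B(R^2):|\widehat{f\nu}(\gamma)|\ge R^{-5}\}\prec P .
\]
\item Let $\Lambda=R^r$ and $\de=R^{-\ell}$, where $r$ and $\ell>0$ are fixed, and
put $P'=\Lambda^{-1}P+B(\de)$. Let $V$ be a subspace. Suppose that $Y\su A$ lies
in a ball of radius $(\de\Lambda)^{-1}$, and that
$|\pi_V(y-y')|\ge(4\Lambda)^{-1}$ for all distinct $y,y'\in Y$. Then
\[
d^\#(Y)\le d(P'+V_\de)-d(P')=d(V_\de)-d(P'\wedge V_\de).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $k_0=\lfloor\log\log n\rfloor$. For $0\le k\le k_0$ put
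$\beta_k=R^{-10^{k+1}}$, so that $\beta_k\ge R^{-o(n)}$, and let
\[
\Sigma_k(f)=\{w\in B(2^kR^2):|\widehat{f\mu}(w)|>\beta_k\},\qquad
a_k=\sup_{|f|\le1}|\Sigma_k(f)| .
\]
Since $|B(1/10)|\le a_0\le\dots\le a_{k_0}\le R^{3n}$, there is $k<k_0$ with
$a_{k+1}\le R^{4n/k_0}a_k$. Write $\beta=\beta_k$ and choose $f_0$ such that
$\Sigma=\Sigma_k(f_0)$ has measure at least $a_k/2$. Then
$a_{k+1}\le R^{o(n)}|\Sigma|$.

Define $\omega$ on $\Sigma$ by $\omega\,\widehat{f_0\mu}=|\widehat{f_0\mu}|$.
For a non-empty open set $S\su\Sigma$ put
\[
F_S(y)=\frac1{|S|}\int_S\omega(w)e(-w\cdot y)\,dw .
\]
Then $|F_S|\le1$ and $\int|F_S|\,d\mu\ge\int F_Sf_0\,d\mu\ge\beta$. In particular,
\[
\beta^2\le\int|F_\Sigma|^2\,d\mu\le
\frac1{|\Sigma|^2}\int_\Sigma\int_\Sigma|\widehat\mu(w-w')|\,dw\,dw' .
\]
So $w-w'\in\Sigma_{k+1}(1)$ for a set of pairs of measure at least
$\beta^2|\Sigma|^2/2$. By the Cauchy--Schwarz inequality,
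\[
\|1_\Sigma*1_{-\Sigma}\|_2^2\ge\frac{\beta^4|\Sigma|^4}{4a_{k+1}}
\ge R^{-o(n)}|\Sigma|^3 .
\]
Take $P$ and $w_0$ from Theorem~\ref{thm:bsg}, and let $S=\Sigma\cap(w_0+P)$.
Then $P+P\prec P$ and $d(S)=d(P)=d(\Sigma)$. By \eqref{eq:ruzsa} we have
$P\prec S-S\su B(R^3)$. Let
\[
A=\{y\in B(1):|F_S(y)|\ge\beta/2\},\qquad\text{so that}\qquad\mu(A)\ge\beta/2 .
\]

To prove (i), put $g=\beta f/(2F_S)$ on $A$ and $g=0$ elsewhere. Then $|g|\le1$
and
\[
\frac1{|S|}\int_S\omega(w)\,\widehat{g\mu}(\gamma+w)\,dw
=\frac\beta2\,\mu(A)\,\widehat{f\nu}(\gamma).
\]
If $\gamma$ belongs to the set in (i), then the right side has modulus at least
$\beta^3$. Hence $|(\gamma+S)\cap\Sigma_{k+1}(g)|\ge\beta^3|S|/2$. A disjoint
family of such sets $\gamma+S$ therefore has at most
$2a_{k+1}/(\beta^3|S|)\le R^{o(n)}$ members. A maximal family shows that the set
in (i) is $\prec S-S\prec P$. For $f=1$ this set contains $B(1/10)$. So
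$B(1)\prec P$, and $P$ is an approximate group.

To prove (ii), put $P_0=\Lambda^{-1}P$ and $S_0=\Lambda^{-1}S$. For $y\in Y$ let
$b_y=|F_S(y)|/F_S(y)$, and let $G(w)=\sum_{y\in Y}b_ye(-\Lambda w\cdot y)$. The
mean of $|G|$ on $S_0$ is at least $\sum_y|F_S(y)|\ge\beta\#Y/2$. Hence
\begin{equation}\label{eq:Glower}
\int_{S_0}|G|^2\ge|S_0|\,\beta^2(\#Y)^2/4 .
\end{equation}
The frequencies of $|G|^2$ lie in $B(2/\de)$. So
$|G|^2=|G|^2*\de^{-n}\varphi(\cdot/\de)$, where $\varphi$ is a Schwartz function
with $\widehat\varphi=1$ on $B(2)$. The modulus of this kernel is at most $C_n$
times a convex combination of the functions $1_{B(z,\de)}/|B(\de)|$. Any ball of
radius $\de$ meets $S_0$ in measure at most $|P_0\wedge B(\de)|$, and $S_0+B(\de)$
lies in a translate of $P'$. Therefore
\[
\int_{S_0}|G|^2\le C_n\frac{|P_0\wedge B(\de)|}{|B(\de)|}\,
\sup_z\int_{z+P'}|G|^2 .
\]
By \eqref{eq:ruzsa}, the set $z+P'$ is covered by $|P'+V_\de|/|V_\de|$ translates
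of $2V_\de$. On each of them $\int|G|^2\le C_n|V_\de|\,\#Y$. Indeed, on every
slice parallel to $V$ we can majorize the indicator of a ball of radius $4$ by a
non-negative function of integral at most $C_n$ whose Fourier transform is
supported in $B(1/4)$. Then only the diagonal terms of $|G|^2$ survive.
Comparing with \eqref{eq:Glower} we get
\[
d^\#(Y)\le d(P_0\wedge B(\de))-d(B(\de))-d(P_0)+d(P'+V_\de),
\]
and (ii) follows from \eqref{eq:modular}.
\end{proof}

We also need to know that an approximate group that absorbs almost all dilates
of $Q$ is as large as an ellipsoid around $Q$. Ellipsoids are always open and
centered at the origin.

\begin{prop}\label{prop:ellipsoid}
Let $\ell,\ka>0$ be fixed and $\de=R^{-\ell}$. Let $Q$ and $T$ be approximate
groups containing $B(\de)$, with $Q\su B(3)$. Suppose that $Z\su[-2,2]$ satisfies
$N(Z,\de)\ge\de^{\ka-1}$, and that $zQ\prec T$ for all $z\in Z$. Then there is an
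ellipsoid $M$ with semi-axes between $\de$ and $1$ such that
\[
Q\prec M\qquad\text{and}\qquad d(M)\le d(T)+\ka\ell .
\]
\end{prop}

\begin{proof}
We may assume that $Z$ is $\de$-separated. Let $Z'=Z+(0,\de)$, so that
$|Z'|\ge\de^\ka$. For $q\in Q$ put $T_q=T+Z'q$, and let $U$ be the union of these
sets. Since $\#Z\le5/\de$ and $B(3\de)\prec T$, we have $U\prec T$.

Let $\E$ denote the mean over $q\in Q$, and put
\[
Q_x=\{q\in Q:x\in T_q\},\qquad h(x)=|Q_x|/|Q|,\qquad H=\int h=\E|T_q|\ge|T| .
\]
When $h(x)>0$, let $D(x)$ be the mean of $|\det(q_1,\dots,q_n)|$ over $Q_x^n$.
Every line of direction $q$ that meets $T$ meets $T_q$ in length at least
$\de^\ka|q|$. So $|q|$ times the $(n-1)$-dimensional measure of $\pi_{q^\perp}T$
is at most $\de^{-\ka}|T_q|$. We apply Theorem~\ref{thm:kakeya} to
\[
g(\omega,y)=\frac{1_{\pi_{\omega^\perp}T}(y)}{|Q|}
\int_0^\infty1_Q(t\omega)\,t^n\,dt .
\]
Polar coordinates show that $\iint g\le\de^{-\ka}H$, and that the inner integral
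in Theorem~\ref{thm:kakeya} is at least $h(x)^nD(x)$. Thus
\[
\int h\,(hD)^{\frac1{n-1}}\le C_n(\de^{-\ka}H)^{\frac n{n-1}} .
\]
The set where $h\ge H/(2|U|)$ carries at least half of the integral of $h$.
So it contains a point $x$ with $h(x)D(x)\le C_n\de^{-\ka n}H$. For this point
\[
h(x)\ge R^{-o(n)}\qquad\text{and}\qquad D(x)\le C_n\de^{-\ka n}|U| .
\]

Choose $q_0,\dots,q_n$ independently and uniformly from $Q_x$. With probability
at least $1/(n+1)$, the number $|\det(q_1,\dots,q_n)|$ is the largest among the
absolute values of the $n+1$ determinants formed by these vectors. In that case
$q_0\in\sum_{i=1}^n[-1,1]q_i$ by Cramer's rule. The probability that
$|\det(q_1,\dots,q_n)|>2(n+1)D(x)$ is at most $1/(2n+2)$. Hence some
parallelepiped, and so some ellipsoid $M_0$, has volume at most $C_nD(x)$ and
contains at least a $1/(2n+2)$ part of $Q_x$. We obtain
$d(M_0)\le d(T)+\ka\ell$ and $d(Q\cap M_0)=d(Q)$. By \eqref{eq:ruzsa}, it follows
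that $Q\prec M_0$.

Finally, we adjust the axes. Raising the semi-axes shorter than $\de$ to $\de$
multiplies the volume by at most the number of translates of $M_0$ needed to
cover $B(\de)$, as one sees by projecting to the span of these axes. This number
is $R^{o(n)}$. Lowering the semi-axes longer than $1$ to $1$ preserves the
covering of $Q$, because $Q\su B(3)$.
\end{proof}

\section{Counting the frequencies}\label{sec:count}

First we translate the failure of \eqref{eq:fourier} into the language of the
previous section. Call a real number $t$ a \emph{frequency} if $R/C\le|t|\le R$.

\begin{prop}\label{prop:structure}
After renumbering the measures, there exist the following objects.
\begin{enumerate}[(a)]
\item For $i=2,3$, a set $A_i\su\spt\mu_i$ with $\mu_i(A_i)\ge R^{-o(n)}$ and an
approximate group $P_i$ that satisfy Proposition~\ref{prop:dual}(ii).
\item A frequency $t_0$ and a set $X_3\su A_3$ with $\mu_3(X_3)\ge R^{-o(n)}$ and
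$t_0X_3\prec P_2$.
\item An approximate group $Q$ and a set $X_1\su\spt\mu_1$ with
$\mu_1(X_1)\ge R^{-o(n)}$ and $X_1\prec Q$.
\item Two $1$-separated sets of frequencies $\Xi_2,\Xi_3$ with
$\#\Xi_2\cdot\#\Xi_3\ge R^{1-o(1)}$ such that $tQ\prec P_i$ for all $t\in\Xi_i$
$(i=2,3)$.
\end{enumerate}
\end{prop}

\begin{proof}
Apply Proposition~\ref{prop:dual} to $\mu_i$, then to the normalized restriction
of $\mu_i$ to the remaining part of its support, and so on, until the remainder
has measure less than $R^{-5}$. This gives finitely many disjoint pieces, each of
measure at least $R^{-o(n)}$. By the triangle inequality there are pieces
$A_1,A_2,A_3$, with normalized measures $\nu_i$ and approximate groups $P_i$, for
which $\int_{\Omega(C,R)}|I_\nu|\ge R^{3/2-o(1)}$. Averaging over translates of
$\Z^3$, we find $\theta\in\R^3$ with
\begin{equation}\label{eq:sum}
\sum_{\xi\in\Omega(C,R)\cap(\theta+\Z^3)}|I_\nu(\xi)|\ge R^{3/2-o(1)} .
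\end{equation}
We use the conventions $\xi_{ji}=\xi_{ij}$ and $\theta_{ji}=\theta_{ij}$.

For $i\ne j$ and a frequency $t\in\theta_{ij}+\Z$ we build a set
$A_{ij}(t)\su A_i$, starting from the empty set. As long as there is $f$ with
$|f|\le1$ for which $\{x\in A_i:|\widehat{f\nu_j}(tx)|\ge R^{-5}\}$ has $\nu_i$
measure more than $R^{-5}$ outside the current set, we add this set. There are
at most $R^5$ steps. So Proposition~\ref{prop:dual}(i) and the stopping rule give
\begin{equation}\label{eq:Aij}
tA_{ij}(t)\prec P_j,\qquad
\int_{A_i\setminus A_{ij}(t)}|\widehat{f\nu_j}(tx)|\,d\nu_i(x)\le2R^{-5}
\quad\text{whenever }|f|\le1 .
\end{equation}
When the third variable is frozen, the integrand of $I_\nu(\xi)$ is
$e(-\xi_{ij}x_i\cdot x_j)$ times a function of $x_i$ and a function of $x_j$, both
bounded by $1$. This remains true if the variables are restricted to subsets.
So we can impose the six restrictions $x_i\in A_{ij}(\xi_{ij})$ one by one, with a
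total error of at most $12R^{-5}$. Put
\[
\Xi_{ij}(x)=\{t:x\in A_{ij}(t)\},\qquad
n_{ij}=\#\big(\Xi_{ij}(x_i)\cap\Xi_{ji}(x_j)\big)\le3R .
\]
By \eqref{eq:sum}, the integral of $n_{12}n_{13}n_{23}$ with respect to
$\nu_1\times\nu_2\times\nu_3$ is at least $R^{3/2-o(1)}$. Hence this product is
at least $R^{3/2-o(1)}$ on a set of measure at least $R^{-2}$. There all three
factors are positive, and the product of the two largest is at least
$R^{1-o(1)}$. After renumbering, these two are $n_{12}$ and $n_{13}$ on a third
of the set. Since $n_{23}\ge1$, some set $X_3=A_{32}(t_0)$ has
$\nu_3(X_3)\ge R^{-4}$. This gives (a) and (b). We also obtain a set $X\su A_1$
with $\nu_1(X)\ge R^{-3}$ on which
$\#\Xi_{12}(x)\cdot\#\Xi_{13}(x)\ge R^{1-o(1)}$.

It remains to find $Q$. Let $K=R^{o(n)}$, $K\ge R$, bound the numbers of
translates in the relations $B(2)\prec B(1)$, $P_j+P_j\prec P_j$, $B(1)\prec P_j$
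and $tA_{1j}(t)\prec P_j$. Choose integers $m\to\infty$ so slowly that
$K^{10^m}=R^{o(n)}$. For each $x\in X$ we run the following process, starting from
$Q^0=B(1)$. If there are $j\in\{2,3\}$ and $t\in\Xi_{1j}(x)$ with
\[
|Q^k\wedge t^{-1}P_j|<R^{-2n/m}|Q^k|,
\]
then we take the first such pair $(j,t)$ and put $Q^{k+1}=Q^k\wedge t^{-1}P_j$.
Otherwise we stop.

By induction, using the first sentence of the proof of Lemma~\ref{lem:basic},
each of the following sets is covered by $K^{10^k}$ translates of $Q^k$: the set
$Q^k+Q^k$, the ball $B(1/R)$, and the intersection of $A_1$ with the sets
$A_{1j}(t)$ of the pairs used so far. In particular $|Q^k|\ge R^{-n-o(n)}$ for
$k\le m$, so the process stops in fewer than $m$ steps. There are at most
$(7R)^m=R^{o(n)}$ possible sequences of pairs. Hence one sequence occurs on a set
$X_1\su X$ with $\nu_1(X_1)\ge R^{-o(n)}$. The last set $Q$ obtained from this
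sequence is an approximate group, and $X_1\prec Q$.

Take any $x\in X_1$ and let $\Xi_j=\Xi_{1j}(x)$. For $t\in\Xi_j$ the set
$S=Q\wedge t^{-1}P_j$ lies in $Q+Q$, and $|S|\ge R^{-2n/m}|Q|$ because the process
has stopped. By \eqref{eq:ruzsa}, we get $Q\prec S-S\prec t^{-1}P_j$.
\end{proof}

Next we locate a range of scales in which $\Xi_2$ and $\Xi_3$ together generate
almost all scalars.

\begin{lemma}\label{lem:scales}
There is a fixed $r_1\ge0$ with the following property. For every fixed
$\ka\in(0,1)$ and every sufficiently small fixed $\ell>0$ there are fixed
$r_2,r_3\ge r_1+\ell$ with
\begin{equation}\label{eq:align}
r_2+r_3=1+2r_1+\ell
\end{equation}
such that, writing $\de=R^{-\ell}$ and
$Z_i=[-1,1]\cap R^{-r_i}\big(\Xi_i\cup(\Xi_i-\Xi_i)\big)$, we have
\[
N(\zeta_3Z_2+\zeta_2Z_3,\de)\ge\de^{\ka-1}
\]
for some $\zeta_i\in Z_i$ with $|\zeta_i|\ge\de^\ka$ $(i=2,3)$.
\end{lemma}

\begin{proof}
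For $0\le r\le1$ let $g_i(r)$ be the limit of $\log_R\max_J\#(\Xi_i\cap J)$, where
$J$ runs over the closed intervals of length $R^r$. These functions are
non-decreasing and $1$-Lipschitz, and by monotonicity the convergence is uniform
in $r$. We have $g_i(0)=0$ and $g_2(1)+g_3(1)\ge1$. So there is $r\in(0,1)$ for
which the derivatives $\eta_2=g_2'(r)$ and $\eta_3=g_3'(1-r)$ exist and
$\eta_2+\eta_3\ge1$.

Suppose first that $\eta_2,\eta_3<1$, so that both are positive. Take $r_1=0$,
$r_2=r+\ell$ and $r_3=1-r$. Choose an interval $J_i$ of length $R^{r_i}$ that
contains as many points of $\Xi_i$ as possible. Let $S_i\su[0,1]$ be the translate
of $R^{-r_i}(\Xi_i\cap J_i)$ whose minimum is $0$. Then $S_i\su S_i-S_i\su Z_i$.
For $0\le x\le\ell$, the proportion of $S_i$ in an interval of length $R^{-x}$ is
at most
\begin{equation}\label{eq:frostman}
R^{g_i(r_i-x)-g_i(r_i)+o(1)}\le\de^{-\eps_1}R^{-\eta_ix}.
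\end{equation}
By differentiability this holds for any given $\eps_1>0$ once $\ell$ is small.
Take $\eps_1<\min(\eps_0,\ka\eta_2,\ka\eta_3)$, where $\eps_0$ comes from
Theorem~\ref{thm:os}. Then two random points of $S_i$ are at distance at least
$\de^\ka$ with probability $1-o(1)$. Theorem~\ref{thm:os}, applied to the uniform
measures on $S_2$ and $S_3$, provides $\zeta_i\in S_i-S_i$ as required.

In the remaining case we may assume by symmetry that $\eta_2=1$. Take $r_1=r/2$,
$r_2=r+\ell$ and $r_3=1$. Define $S_2$ as above, and use \eqref{eq:frostman} for
$i=2$ with $\eps_1=\ka/2$. It shows that $N(S_2,\de)\ge\de^{\ka/2-1}/2$, and that
some $\zeta_2\in S_2$ is at least $\de^\ka$. Let $\zeta_3$ be any element of
$R^{-1}\Xi_3$. Then $|\zeta_3|\ge1/C=R^{-o(1)}$, and already $\zeta_3S_2$ is large
enough.
\end{proof}

The regularity of the measures enters only through the following observation.

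\begin{lemma}\label{lem:window}
Let $X\su\spt\mu_i$ satisfy $\mu_i(X)\ge R^{-o(n)}$, and let $r\ge0$ and $\ell>0$
be fixed. Then some ball of radius $R^{-r}$ contains an $R^{-r-\ell}$-separated
set $Y\su X$ with $d^\#(Y)\ge\sigma\ell$.
\end{lemma}

\begin{proof}
By the second inequality of \eqref{eq:regular}, some ball $B$ of radius $R^{-r}$
has $\mu_i(X\cap B)\ge R^{-rs-o(n)}$. By the first, a maximal
$R^{-r-\ell}$-separated subset of $X\cap B$ has at least $R^{\ell s-o(n)}$ points.
\end{proof}

We can now finish the proof. In Step 2 we replace two groups by their sum and
their intersection, an idea that goes back to the Dyson transform of additive
number theory.

\begin{proof}[Proof of Theorem~\ref{thm:fourier}]
We use the objects of Proposition~\ref{prop:structure} and the number $r_1$ of
Lemma~\ref{lem:scales}.

\emph{Step 1: choosing a subspace.} For fixed $\ell>0$ consider the approximate
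group
\[
Q_\ell=R^{r_1}\big(Q\wedge B(R^{-r_1})\big)+B(R^{-\ell})\su B(3).
\]
Apply Lemma~\ref{lem:window} to $X_1$ with $r=r_1$. The resulting set satisfies
$Y\prec Q\wedge B(R^{-r_1})$, so $R^{r_1}Y+B(R^{-\ell})\prec Q_\ell$. Hence
\begin{equation}\label{eq:Q}
d(Q_\ell)\ge(\sigma-1)\ell .
\end{equation}

Call an ellipsoid $M$ \emph{$\ell$-admissible} if $Q_\ell\prec M$ and its
semi-axes are $R^{-m_1},\dots,R^{-m_n}$ with $0\le m_k\le\ell$. Let
$\gamma(\ell)$ be the infimum of
\[
1+\frac{d(M)}\ell=\lim\frac1n\sum_{k=1}^n\Big(1-\frac{m_k}\ell\Big)
\]
over these ellipsoids. If $\ell'<\ell$, then replacing $m_k$ by $\min(m_k,\ell')$
gives an $\ell'$-admissible ellipsoid. So
\begin{equation}\label{eq:gamma}
\gamma(\ell')\le\lim\frac1n\sum_{k=1}^n\max\Big(1-\frac{m_k}{\ell'},0\Big).
\end{equation}
In particular $\gamma$ is non-decreasing. Let $\gamma_0$ be its limit as
$\ell\to0$.

Fix $\ka\in(0,1)$. Then fix $\ell$ so small that Lemma~\ref{lem:scales} applies
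and $\gamma(\ell)<\gamma_0+\ka$. Take $\de,r_i,Z_i,\zeta_i$ from that lemma, and
take an $\ell$-admissible $M_0$ with $d(M_0)\le(\gamma_0-1+\ka)\ell$. Let $V$ be
the span of those axes of $M_0$ for which $m_k<\ka\ell$, and let
$v=\lim(\dim V)/n$. Let $M$ be obtained from $M_0$ by raising these semi-axes to
$1$. Using \eqref{eq:gamma} with $\ell'=\ka\ell$, we get
\begin{equation}\label{eq:M}
\gamma_0\le v,\qquad Q_\ell\prec M,\qquad V_\de\prec M,\qquad
d(M)\le(\gamma_0-1+2\ka)\ell .
\end{equation}
For $i=2,3$ put
\[
\Lambda_i=R^{r_i-r_1},\qquad P_i'=\Lambda_i^{-1}P_i+B(\de),\qquad
\Delta_i=d(P_i'+V_\de)-d(P_i').
\]
We estimate $\Delta_2+\Delta_3$ from both sides.

\emph{Step 2: the upper bound.} Let $T_i=P_i'\wedge M$. By \eqref{eq:M} and
\eqref{eq:modular},
\begin{equation}\label{eq:Delta}
\Delta_i\le d(P_i'+M)-d(P_i')=d(M)-d(T_i).
\end{equation}
Any $z\in Z_i$ equals $R^{-r_i}t$ for some $t\in\Xi_i\cup(\Xi_i-\Xi_i)$. So
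Proposition~\ref{prop:structure}(d) gives
$zQ_\ell\su\Lambda_i^{-1}t(Q+Q)+B(\de)\prec P_i'$. Also $zQ_\ell\prec zM\su M$.
Therefore $zQ_\ell\prec T_i$ for all $z\in Z_i$.

Consider the approximate groups
\[
U_2=\zeta_3T_2+B(\de),\qquad U_3=\zeta_2T_3+B(\de).
\]
Since $B(\de)\su T_i$, by \eqref{eq:ruzsa} the set $T_i$ is covered by
$R^{o(n)}|T_i|/|B(\de)|$ balls of radius $2\de$. The same then holds for its
contractions, so $d(U_i)\le d(T_i)$.

We have $zQ_\ell\prec U_2+U_3$ for all $z\in\zeta_3Z_2+\zeta_2Z_3$. The ellipsoid
provided by Proposition~\ref{prop:ellipsoid} is $\ell$-admissible, so
\[
d(U_2+U_3)\ge(\gamma_0-1-\ka)\ell .
\]
We also have $\zeta_2\zeta_3Q_\ell\prec U_2\wedge U_3$. As
$|\zeta_2\zeta_3|\ge\de^{2\ka}$, it follows from \eqref{eq:Q} that
\[
d(U_2\wedge U_3)\ge(\sigma-1-2\ka)\ell .
\]
By \eqref{eq:modular}, these give
$d(T_2)+d(T_3)\ge(\gamma_0+\sigma-2-3\ka)\ell$. Now \eqref{eq:Delta} and
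\eqref{eq:M} yield
\begin{equation}\label{eq:upper}
\Delta_2+\Delta_3\le(v-\sigma+7\ka)\ell .
\end{equation}

\emph{Step 3: the lower bound.} Apply Lemma~\ref{lem:window} with
$r=r_i-r_1-\ell\ge0$. We get sets $Y_2\su A_2$ and $Y_3\su X_3$ with
$d^\#(Y_i)\ge\sigma\ell$ such that $Y_i$ is $\Lambda_i^{-1}$-separated and lies in
a ball of radius $(\de\Lambda_i)^{-1}$. By Proposition~\ref{prop:dual}(ii), the
set $\pi_VY_i$ is covered by $R^{\Delta_in+o(n)}$ balls of radius
$(4\Lambda_i)^{-1}$. So there is $Y_i'\su Y_i$ that projects into one such ball
and satisfies
\[
d^\#(Y_i')\ge\sigma\ell-\Delta_i .
\]

Let $W=V^\perp$. The projections of distinct points of $Y_2'$ to $W$ are at
distance at least $(2\Lambda_2)^{-1}$, and $d(W_\de)=-v\ell$. Applying
Proposition~\ref{prop:dual}(ii) with $W$ in place of $V$, we get
\begin{equation}\label{eq:W1}
\sigma\ell-\Delta_2\le-v\ell-d(P_2'\wedge W_\de).
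\end{equation}

Now let $Y^*=t_0\Lambda_2^{-1}Y_3'$. By Proposition~\ref{prop:structure}(b) we
have $Y^*+B(\de)\prec P_2'$. By \eqref{eq:align} we have
$t_0\Lambda_2^{-1}=(t_0/R)\,\de\Lambda_3$. So $Y^*$ is $\de/C$-separated and lies
in a ball of radius $1$, and $\pi_VY^*$ lies in a ball of radius $\de$. Thus
$Y^*+B(\de)\prec W_\de$ as well, and
\begin{equation}\label{eq:W2}
d(P_2'\wedge W_\de)\ge d(Y^*+B(\de))\ge\sigma\ell-\Delta_3-\ell .
\end{equation}
Combining \eqref{eq:W1} and \eqref{eq:W2} we obtain
\[
\Delta_2+\Delta_3\ge(2\sigma+v-1)\ell .
\]
Together with \eqref{eq:upper} this gives $3\sigma\le1+7\ka$. Since $\ka$ was
arbitrary, $\sigma\le1/3$, which is the required contradiction.
\end{proof}

\begin{rem}
The ranges of scales in the last proof are dictated by the frequencies, and
without a bound on the packing dimension the set need not be large in those
ranges. We do not know whether $D(n)=n/3+o(n)$.
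\end{rem}

\end{document}
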